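# Binding of Generalised Monopoles of Arbitrary Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Like monopoles are proved to bind in $SO(3)$ gauged Higgs models with Skyrme-like terms, for which the evidence has so far been numerical. In two such models, at every value of the coupling, a ground state exists in every charge sector and its energy is strictly below that of any set of fragments. For a four-parameter family containing both, a topological lower bound is found that is sharp at large charge. It gives the limiting energy per unit charge exactly, and it yields bound states of infinitely many charges.

## 1 Introduction

Two like 't Hooft–Polyakov monopoles [1] exert no static force on each other in the Bogomol'nyi–Prasad–Sommerfield (BPS) limit [2]. The massless Higgs field attracts exactly as strongly as the magnetic field repels [3]. Kleihaus, O'Keeffe and Tchrakian [4] found that Skyrme-like terms can tip this balance towards attraction. Following Jacobs and Rebbi [5], they compared the energies per unit charge of a spherical charge-1 solution and an axial charge-2 solution. Two of their four terms, with couplings $\lambda_3$ and $\lambda_4$, lowered the second relative to the first.

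Grigoriev, Sutcliffe and Tchrakian [6] later found the same effect with the gauged Skyrme term alone, and followed it up to charge ten. Navarro-Lérida, Radu and Tchrakian [7] recently re-examined that model, together with a new one having both phases, using axial solutions of charge up to eight. All these studies are numerical and start from fields of prescribed symmetry. They do not show that the least energy in a charge sector is attained, or that it lies below every fragmentation threshold.

The purpose of this work is to prove such statements, with no symmetry assumption and no expansion in the couplings. For the $\lambda_4$ model of [4] and the model of [6], we prove existence and strict binding for **every charge and every coupling**. For a larger family, which includes the $\lambda_3$ model at every coupling, we determine the energy per unit charge at large charge and obtain infinitely many bound states.

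Several ideas are borrowed. Existence is deduced from binding inequalities as in Lions' method [8], which was applied to Skyrme-type models in [9]. The use of long-range forces against loss of compactness for monopoles goes back to Taubes [10]. That the scalar charge is the derivative of the mass with respect to the vacuum value is familiar for black holes; see [11]. The large-charge trial fields are versions of Bolognesi's magnetic bag [12], which Taubes constructed in the BPS theory [13]. The main difficulty here is that minimisers are not known to be smooth, so they must be cut and glued using energy estimates alone. For this we use a theorem of Bourgain and Brezis [14].

Section 2 defines the models and states the results. Section 3 describes how a minimising sequence can split. Section 4 gives the topological bound and the bags. Section 5 replaces the tail of a ground state by an Abelian field, and Section 6 computes the interaction of two ground states. Section 7 is a summary.

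## 2 The Models

### 2.1 The Hamiltonians

Identify $su(2)$ with $(\mathbb R^3,\times)$, and write
$$D_i\Phi=\partial_i\Phi+A_i\times\Phi,\qquad F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j,\qquad B_k=\tfrac12\epsilon_{kij}F_{ij},$$
$$h=|\Phi|,\qquad S=1-h^2,\qquad K_k=\epsilon_{kij}D_i\Phi\times D_j\Phi,\qquad G=SB-K .$$
A dot contracts all common indices. The static Hamiltonian density is
$$\mathcal H=\tfrac12\Big[|B|^2+(1+aS^2)|D\Phi|^2+b|G|^2+c\,(B\cdot D\Phi)^2+\kappa|K|^2\Big],\qquad a,b,c,\kappa\ge0. \tag{1}$$
For $\kappa=0$ this is the composite model of [4] with $\lambda_1=0$ and
$$a=\tfrac{15}{8}\lambda_2,\qquad b=\tfrac56\lambda_3,\qquad c=\tfrac53\lambda_4 .$$
Lengths are in units of $1/2\eta$ and energies in units of $\eta$. For $a=b=c=0$ it is the model of [6].

A *configuration* is a pair $X=(A,\Phi)\in H^1_{\rm loc}(\mathbb R^3)$ with $1-h\in L^6$ and finite energy $\mathcal E(X)=\int\mathcal H$. Gauge transformations are of class $H^2_{\rm loc}$. The charge
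$$n=\frac1{4\pi}\int B\cdot D\Phi$$
is an integer [15]; see also Section 3.

### 2.2 Interaction energies

Let $E(n)$ be the infimum of $\mathcal E$ in charge $n$. A configuration attaining it is a *ground state*. We have $E(0)=0$, and $E(-n)=E(n)$ by the symmetry $\Phi\to-\Phi$.

**Theorem 1.** *Let $a=b=0$, and let exactly one of $c,\kappa$ be positive. Then there is a ground state of every charge, and*
$$E(m+n)<E(m)+E(n)\qquad\text{for all non-zero integers } m,n. \tag{2}$$

The criterion for attraction in [4] is the case $m=n=1$ of (2), here applied to the true minimal energies.

For the general model put
$$\mu(h)=\sqrt{1+bS^2},\qquad \nu(h)=\sqrt{1+aS^2},\qquad M=4\pi\int_0^1\mu\nu\,dh .$$

**Theorem 2.** *Let $b,c,\kappa$ be not all zero, and let $a\le\min(2b,8)$. There is a constant $C$ such that*
$$Mn<E(n)\le Mn+C\sqrt n\qquad\text{for all }n\ge1. \tag{3}$$
*For infinitely many $n$ there is a ground state, and $E(n)<\sum_jE(n_j)$ for every way of writing $n$ as a sum of two or more non-zero integers $n_j$.*

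In particular, for each $m\ge 1$ we have $E(n)/n<E(m)/m$ for all large $n$. The hypothesis on $a$ reads $\lambda_2\le\min(8\lambda_3/9,\,64/15)$, and $\lambda_3,\lambda_4$ may be arbitrarily large. For $\lambda_1=0$, the lower bound available in [4] is $4\pi n$.

Theorem 2 is proved first, since its lower bound is used for Theorem 1. Below, $x\lesssim y$ means $x\le Cy$.

## 3 Splitting of the Charge

Let $e$ be a field of unit vectors and $\omega$ the area form of the unit sphere. The connection $A-e\times De$ leaves $e$ parallel. Its curvature is $e$ times the closed 't Hooft form
$$e\cdot F_{ij}-e\cdot(D_ie\times D_je)=\big(d(e\cdot A)-e^*\omega\big)_{ij}. \tag{4}$$

**Lemma 1.** *Let $B\in L^2$.*

*(i) If $\psi\in L^6$ and $D\psi\in L^2$, then $\int B\cdot D\psi=0$.*

*(ii) Let $\Psi$ be continuous, with $D\Psi\in L^2$, $1-|\Psi|\in L^6$ and $|\Psi|\ge\frac12$ outside a ball. Then $\int B\cdot D\Psi=-4\pi\deg(\Psi/|\Psi|)$, the degree being taken on the boundary of the ball.*

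*Proof.* Let $\chi_R$ be a standard cut-off at radius $R$. The Bianchi identity gives $B\cdot D\psi=\operatorname{div}(\psi\cdot B)$, so
$$\Big|\int\chi_R\,B\cdot D\psi\Big|\le\|\nabla\chi_R\|_3\|\psi\|_6\|B\|_{L^2(|x|>R)}\to0 .$$
For (ii), use (i) to replace $\Psi$ by $\Psi/\max(\frac12,|\Psi|)$, which is a unit field $e$ outside the ball. The integral is then $-\lim\int\nabla\chi_R\cdot(e\cdot B)$. Replacing $e\cdot F$ by (4) costs $O(R^{-1}\|De\|_2^2)$, and the flux of (4) is $-4\pi\deg e$. ∎

We use Uhlenbeck's theorem [16] in the following form. A sequence of $H^1_{\rm loc}$ connections on $\mathbb R^3$ with curvature bounded in $L^2$ has a subsequence that converges weakly in $H^1_{\rm loc}$ after gauge transformations. In particular, each unit ball has a gauge in which $\|A\|_{H^1}$ is bounded in terms of $\|F\|_2$.

Given a configuration, let $\psi$ minimise $\|D(\Phi+\psi)\|_2^2+\|\psi\|_2^2$, and set $\Psi=\Phi+\psi$. Then $D_iD_i\Psi=\psi$. By the Kato and Sobolev inequalities, the norms $\|\psi\|_2$, $\|\psi\|_6$, $\|D\Psi\|_2$ and $\|1-|\Psi|\|_6$ are bounded in terms of the energy.

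In Uhlenbeck's gauge the equation for $\Psi$ bounds $\Delta\Psi$ locally in $L^{3/2}$. This bounds $\Psi$ in $W^{1,3}$, and a second application bounds it in $W^{2,p}$ for every $p<2$. Hence $|\Psi|$ is uniformly Hölder continuous. The $L^6$ bound then shows that $\{|\Psi|\le\frac12\}$ is covered by a number of unit balls that is bounded in terms of the energy. By Lemma 1, the charge is minus the degree of $\Psi/|\Psi|$ on a large sphere.

**Lemma 2.** *For $n\ne0$ there are finitely many configurations $X_j$, of non-zero charges $n_j$, with $\sum n_j=n$ and $\sum\mathcal E(X_j)\le E(n)$.*

*Proof.* Section 4.2 shows that $E(n)$ is finite. Take a minimising sequence $X^{(k)}$ and form $\Psi^{(k)}$ as above. After passing to a subsequence, there are a radius $R$ and finitely many centres $x_j^{(k)}$, with mutual distances tending to infinity, such that $|\Psi^{(k)}|>\frac12$ outside the open balls of radius $R$ about these centres.

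Translate by $x_j^{(k)}$ and apply Uhlenbeck's theorem. The fields converge weakly in $H^1_{\rm loc}$ to a limit $X_j$, and $\Psi^{(k)}$ converges locally uniformly to a field $\Psi_j$. The pair $(X_j,\Psi_j)$ inherits the bounds above, and $|\Psi_j|\ge\frac12$ for $|x|\ge R$. The degree is additive and is stable under uniform convergence, so Lemma 1 gives $\sum n_j=n$.

Each quantity that is squared in (1) converges in distributions. This follows from strong convergence of $A$ and $\Phi$ in $L^4_{\rm loc}$, weak convergence of their derivatives, and the identities
$$B\cdot D\Phi=\operatorname{div}(\Phi\cdot B),\qquad K_k=\epsilon_{kij}D_i(\Phi\times D_j\Phi)-\Phi\times(B_k\times\Phi).$$
The energy on a ball is therefore lower semicontinuous. Balls of any fixed radius about the centres are eventually disjoint, so $\sum\mathcal E(X_j)\le E(n)$. Discard the $X_j$ of charge zero. ∎

## 4 The Topological Bound and Magnetic Bags

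### 4.1 The lower bound

Where $h>0$, put $e=\Phi/h$ and split the fields along and across $e$:
$$D\Phi=p\,e+P,\qquad B=\beta\,e+B^\perp,\qquad K=J\,e+K^\perp .$$
Here $p=\nabla h$. The definition of $K$ gives $K^\perp\cdot P=2\,p\cdot J$. On $\{h=0\}$ we have $D\Phi=0$ almost everywhere.

Suppose for the moment that $h\le1$ and $K\in L^2$. For smooth even functions $f,g$ of $h$,
$$\operatorname{div}(f\,\Phi\cdot B)=(hf)'\,\beta\cdot p+f\,B^\perp\cdot P, \tag{5}$$
$$\operatorname{div}(g\,\Phi\cdot K)=(3g+hg')\,p\cdot J+2h^2g\,B^\perp\cdot P. \tag{6}$$
The first is the Bianchi identity. The second follows from $D_kK_k=2(B_j\times\Phi)\times D_j\Phi$; a version with constant $g$ underlies the charge density of [7].

The formula for $D_kK_k$ holds weakly at our regularity. For smooth $A$ and smooth test fields, it follows by approximating $\Phi$ boundedly in $H^1$. Approximating $A$ in $H^1$ then changes $K$ by terms that tend to zero in $L^{3/2}_{\rm loc}$, which suffices. Since $K\in L^2$, test fields in $H^1\cap L^\infty$ are then allowed.

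By Lemma 1(i), the integral of (5) is $4\pi nf(1)$. The integral of (6) vanishes, because $g\,\Phi\cdot K\in L^1$.

**The case $b>0$.** Put $\zeta=bS/\mu=-\mu'/2h$ and $Z=\mu B-\zeta K$. Then
$$|B|^2+b|G|^2=|Z|^2+b\mu^{-2}|K|^2 .$$
Define smooth even functions $\gamma,f,g$ on $[0,1]$ by
$$\frac{h\gamma\nu}{\mu}=\int_0^h\frac\nu\mu\Big(1+\frac{s\mu'}{\mu}\Big)ds,\qquad hf=\int_0^h\mu\nu\,ds,\qquad h^3g=-\int_0^hs^2\nu\zeta(1+2\gamma)\,ds .$$
The first definition gives $(h\gamma\mu\nu)'=\mu\nu+h\nu\mu'(1+2\gamma)$, and hence $f+2h^2g=\gamma\mu\nu$. The sum of (5) and (6) is therefore
$$\mathcal C=\nu\,\big[(e\cdot Z)\cdot p+\gamma\,Z^\perp\cdot P\big],\qquad\text{and}\qquad\int\mathcal C=Mn .$$
The function $\gamma$ satisfies
$$\Big(\frac{h(1+\gamma)\nu}{\mu}\Big)'=\frac{2\,[1+a(2S^2-S)]}{\mu\nu},\qquad \Big(\frac{h(1-\gamma)\nu}{\mu}\Big)'=\frac{2h^2S\,(2b-a+abS^2)}{\mu^3\nu}.$$
Since $a\le\min(2b,8)$, both derivatives are positive almost everywhere. Thus $|\gamma|<1$ on $(0,1]$.

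For a general configuration, evaluate $\mathcal C$ on the truncated field $\Phi/\max(1,h)$, which has the same charge by Lemma 1(i). Its $K$ equals $SB-G$ on $\{h\le1\}$ and $(S\beta-e\cdot G)\,e/h^2$ on $\{h>1\}$, so it lies in $L^2$ as required. On $\{0<h<1\}$ we obtain
$$2(\mathcal H-\mathcal C)\ge|e\cdot Z-\nu p|^2+|Z^\perp-\gamma\nu P|^2+(1-\gamma^2)\nu^2|P|^2+b\mu^{-2}|K|^2. \tag{7}$$
On $\{h\ge1\}$ we have $\mathcal C=\gamma(1)B^\perp\cdot P/h$, and on $\{h=0\}$ we have $\mathcal C=0$. On both sets,
$$2(\mathcal H-\mathcal C)\ge(1-|\gamma(1)|)\,(|B|^2+|D\Phi|^2).$$
This proves $\mathcal E\ge Mn$.

Suppose equality holds. Then $P=K=0$ and $B=(\nu/\mu)\,p\,e$ on $\{0<h<1\}$, while $B=D\Phi=0$ elsewhere. Put
$$U(h)=\int_0^h\frac\nu\mu\,ds,\qquad \hat\Phi=U(\min(h,1))\,e .$$
Then $B=D\hat\Phi$, and so $\epsilon_{kij}D_iB_j=B_k\times\hat\Phi=0$. Thus $A$ is a Yang–Mills connection on $\mathbb R^3$ with $L^2$ curvature. It is smooth in local Coulomb gauges [16], and it is flat by the scaling identity [17, §II.2]. Hence $n=0$.

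**The case $b=0$.** Now $a=0$ and $M=4\pi$, and $\mathcal E\ge Mn$ is the Bogomol'nyi bound. Equality requires $B=D\Phi$ and the vanishing of the quartic terms. If $c>0$ this gives $B=0$. If $\kappa>0$ it gives $K=0$. Then (6), with $g=1$ and the truncated field, gives $P=0$, so $B\times\Phi=0$ and $A$ is flat as before.

In all cases, every configuration of charge $n\neq0$ has $\mathcal E>M|n|$. Lemma 2 now gives $E(n)>Mn$ for $n\ge1$.

### 4.2 The bags

We first write the uniform Abelian field of charge $n$ on the unit sphere in a global $SU(2)$ gauge of size $O(\sqrt n)$. Put $y=n(1-\cos\theta)/2$, so that $n\omega=2\,dy\wedge d\varphi$, and put $y_*=\min(y,n-y)$.

Choose integers $0=y_0<\dots<y_N=n$ such that $l_j=y_{j+1}-y_j$ is comparable to $1+\sqrt{y_*}$ on $[y_j,y_{j+1}]$, uniformly in $n$. Squares counted from both ends will do, after merging intervals in the middle if necessary. Fix a smooth function $\Theta(s)$, equal to $0$ near $s=0$ and to $\pi$ near $s=1$. In the $j$th band put $s=(y-y_j)/l_j$ and
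$$e=(\sin\Theta\cos l_j\varphi,\,-\sin\Theta\sin l_j\varphi,\,\cos\Theta),\qquad\alpha=l_j(2s-1+\cos\Theta)\,d\varphi .$$
For odd $j$, rotate $e$ by $\pi$ about the first axis.

Near $y=y_j$ the field $e$ is constant and $\alpha=2(y-y_j)\,d\varphi$. So $A_0=-e\times de+\alpha e$ is smooth on the whole sphere. It leaves $e$ parallel, and by (4) its curvature is $(d\alpha-e^*\omega)\,e=n\omega\,e$.

We have $|ds|=\sqrt{y(n-y)}/l_j\lesssim\sqrt n$ and $|d\varphi|\lesssim\sqrt{n/y_*}$. The coefficient of $d\varphi$ in $A_0$ is at most a constant times $l_j\min(s,1-s)$, which is $\lesssim\sqrt{y_*}$. Hence $|A_0|\lesssim\sqrt n$.

Let $R=n/U(1)$, with $U(h)=\int_0^h\nu/\mu$ as above. For $r\ge R$ take $A=A_0$, extended radially, and $\Phi=he$ with $U(h)=n(1/R-1/r)$. Here $K=0$, $|B|=n/r^2$ and $\mu|B|=\nu h'$. The charge is $n$, and the energy of this region is $Mn+O(1/n)$, the error coming from the $c$ term.

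For $r\le R$ take $\Phi=0$ and $A=\chi(r)A_0$, where $\chi$ falls from $1$ to $0$ across a wall of thickness $R/(2\sqrt n)$. In the wall $|B|\lesssim1/n$, and its volume is $O(n^{5/2})$. It therefore carries energy $O(\sqrt n)$. This completes the proof of (3).

### 4.3 Bound states

By (3), $E(k)/k$ tends to $M$ and always exceeds it. So there are infinitely many $n_0$ with $E(n_0)/n_0<E(k)/k$ for all $1\le k<n_0$. Given such an $n_0$, let $n$ be the largest integer at which $E$ attains its minimum over $k\ge n_0$. Then
$$E(n)/n<E(k)/k\quad(1\le k<n),\qquad E(n)<E(k)\quad(k>n).$$

Let $n=\sum n_j$ with at least two terms, all non-zero. If some $|n_j|\ge n$, then $\sum E(n_j)>E(n)$. Otherwise
$$\sum E(n_j)>\frac{E(n)}n\sum|n_j|\ge E(n).$$
Lemma 2 therefore yields a single configuration, which is a ground state. Theorem 2 is proved. ∎

## 5 Abelian Tails

From now on the couplings are those of Theorem 1. Write $\mathcal E=\mathcal E_2+\mathcal E_4$ for the quadratic and quartic parts of the energy. The rescaled field $X^v(x)=(vA(vx),v\Phi(vx))$ has vacuum value $v$ and energy $v\mathcal E_2+v^5\mathcal E_4$. Define
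$$4\pi Q(X)=\mathcal E_2(X)+5\,\mathcal E_4(X).$$
By Theorem 2,
$$Q(X)\ge\mathcal E(X)/4\pi>|n|\qquad(n\ne0). \tag{8}$$
We shall see that $Q$ is the scalar charge, so that (8) is the reason for attraction.

Fix a ground state $X$ of charge $n\neq0$. If $\kappa>0$ we assume $h\le1$, since truncation increases neither $|D\Phi|$ nor $|K|$. Let $\Sigma$ be the sphere $r=\rho$, and put
$$T(\rho)=\int_{r>\rho}\mathcal H,\qquad t(\rho)=-T'(\rho)=\int_\Sigma\mathcal H .$$
We discard the null set of radii at which restriction to $\Sigma$ fails to preserve $H^1$ regularity or the divergence theorem. A remaining radius is *good* if $t\le1/\rho$. Throughout, $\rho$ is large, and constants may depend on $X$ but not on $\rho$.

### 5.1 Fields on a large sphere

In this subsection, derivatives are tangential and norms are taken over $\Sigma$. Sobolev norms of sections are covariant. By Kato's inequality, the embedding $H^1\subset L^4$ has a constant independent of $\rho$ and of the connection.

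Let $\Pi$ be the heat operator at unit time on $\Sigma$. It multiplies spherical harmonics of degree $\ell$ by $\exp(-\ell(\ell+1)/\rho^2)$. By the addition theorem, such a harmonic obeys $\|Y\|_\infty\lesssim\rho^{-1}\sqrt{\ell+1}\,\|Y\|_2$, and so does its gradient. Summing over $\ell$ gives, for any function $z$ with mean $\langle z\rangle$,
$$\|\Pi z\|_\infty+\|\nabla\Pi z\|_\infty\lesssim\|z\|_2,\qquad \|z-\Pi z\|_2+\|\nabla\Pi z\|_\infty\lesssim\|\nabla z\|_2,$$
$$\|\Pi z-\langle z\rangle\|_\infty\lesssim\sqrt{\log\rho}\,\|\nabla z\|_2. \tag{9}$$
Put $\hat h=\max(h,\frac12)$ and $\bar h=\Pi\hat h$.

**Lemma 3.** *For large good $\rho$ there is an $H^2$ gauge on $\Sigma$ in which*
$$A=\bar A+\mathfrak a,\qquad\Phi=\bar h\,e+\psi,\qquad\|\mathfrak a\|_\infty+\|\mathfrak a\|_{H^1}+\|\psi\|_{H^1}\lesssim\sqrt t .$$
*Here $\bar A$ is smooth, $e$ is a smooth unit field with $\bar De=0$, and $\frac12\le\bar h\le2$. The curvature of $\bar A$ is $\bar fe$, where $\bar f=\Pi f$ for a function $f$ with $\|f\|_2\le\|F\|_2+Ct$.*

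*Proof. Step 1: a regular Higgs direction.* Radial integration gives $|\langle h\rangle-1|\lesssim(T/\rho)^{1/2}$. By (9), $\Pi h\to1$ uniformly as $\rho\to\infty$. In particular $|\hat h-h|\le|\Pi h-h|$, so $\bar h-\Pi h$ is $O(\sqrt t)$ in both $L^2$ and $L^\infty$.

Let $\Psi$ minimise $\|D\Psi\|_2^2+\|\Psi-\Phi\|_2^2$. This quantity is then at most $2t$, and $D^*D\Psi=\Phi-\Psi$. By elliptic regularity $\Psi\in H^2$. The Weitzenböck formula for the one-form $D\Psi$ gives
$$\|DD\Psi\|_2^2\lesssim\|F\|_2^2\|\Psi\|_\infty^2+\|\Phi-\Psi\|_2^2+\|F\|_2\|D\Psi\|_4^2 .$$
Absorbing the last term, we get $\|D\Psi\|_{H^1}\lesssim\sqrt t\,(1+\|\Psi\|_\infty)$. Morrey's inequality gives
$$\big\||\Psi|-\Pi h\big\|_\infty\lesssim\big\||\Psi|-\Pi h\big\|_2+\|D\Psi\|_4+\|\nabla\Pi h\|_4\lesssim\sqrt t\,(1+\|\Psi\|_\infty).$$
Hence $|\Psi|$ is uniformly close to $1$. The unit field $e=\Psi/|\Psi|$ satisfies $\|De\|_{H^1}\lesssim\sqrt t$.

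*Step 2: a smooth Abelian connection.* By (4), the curvature of $A-e\times De$ is $fe$ with $\|f\|_2\le\|F\|_2+Ct$. Let $\alpha$ be the coexact one-form with $*d\alpha=f-\Pi f$. Expansion in harmonics gives $\|\alpha\|_{H^1}\lesssim\|f\|_2$.

Put $\mathfrak a=e\times De+\alpha e$ and $\bar A=A-\mathfrak a$. This connection leaves $e$ parallel and has curvature $\bar fe$. To make it smooth, rotate $e$ to a nearby smooth field and remove the exact part of the Abelian potential; both are $H^2$ gauge transformations. The $H^1$ bounds on $\mathfrak a$ and on $\psi=\Phi-\bar he$ follow from Step 1 and $H^1\subset L^4$.

*Step 3: a bounded gauge.* Bourgain and Brezis [14] proved that on a disc, every $z\in L^2$ of mean zero is the divergence of a vector field $Y$ with $\|Y\|_\infty+\|Y\|_{H^1}\lesssim\|z\|_2$. Apply this to the curl of an $H^1$ one-form supported in the disc. The form becomes the sum of a bounded form and the differential of an $H^2$ function.

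Cover $\Sigma$ by unit discs with bounded overlap. In radial gauge on each disc, $\bar A$ is bounded in $C^1$, by (9). A partition of unity therefore decomposes every $su(2)$-valued one-form $\mathfrak r\in H^1$ as
$$\mathfrak r=\mathfrak v+\bar D\xi,\qquad\|\mathfrak v\|_\infty+\|\xi\|_{H^2}\lesssim\|\mathfrak r\|_{H^1}.$$
The errors from cutting off $\xi$, and from replacing $d$ by $\bar D$, are bounded because $H^2\subset L^\infty$.

Suppose that $\mathfrak a=\mathfrak b+\mathfrak r$ with $\mathfrak b$ bounded, and decompose $\mathfrak r$ in this way. The gauge transformation $g=\exp\xi$ changes $\mathfrak a$ to $\mathfrak b'+\mathfrak r'$, where
$$\mathfrak b'=g(\mathfrak b+\mathfrak v)g^{-1},\qquad\mathfrak r'=g(\bar D\xi)g^{-1}-(\bar Dg)g^{-1}.$$
The form $\mathfrak r'$ is a power series in $\operatorname{ad}\xi$, without constant term, applied to $\bar D\xi$. Thus
$$\|\mathfrak b'\|_\infty\le\|\mathfrak b\|_\infty+C\|\mathfrak r\|_{H^1},\qquad\|\mathfrak r'\|_{H^1}\lesssim\|\mathfrak r\|_{H^1}^2 .$$
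Iterate, starting from $\mathfrak b=0$. The product $g$ of the transformations converges in $H^2$, with $\|g-1\|_{H^2}\lesssim\sqrt t$. In the limit $\|\mathfrak a\|_\infty\lesssim\sqrt t$, and the $H^1$ bounds on $\mathfrak a$ and $\psi$ persist. ∎

### 5.2 Replacing the tail

Let $u$ and $w$ be the decaying harmonic functions on $r>\rho$ with $u=1-\bar h$ and $\partial_rw=\bar f$ on $\Sigma$. Put
$$H=\tfrac12\int_{r>\rho}\big(|\nabla u|^2+|\nabla w|^2\big).$$
The expansion that gave (9) also gives
$$\|w\|_\infty\lesssim\sqrt{t\log\rho},\qquad\|\nabla w\|_\infty+\|\nabla w\|_{L^2(\Sigma)}\lesssim\sqrt t. \tag{10}$$

**Lemma 4.** *For large good $\rho$, we have $\int_\Sigma\bar f=4\pi n$ and $H\le T+Ct$.*

*Proof.* Put $\sigma(h)=\sin(\pi\min(h,\frac12))$, $\tilde\Phi=\sigma(h)\Phi/h$ and $f_0=\tilde\Phi\cdot B_r$ on $\Sigma$. The map $\Phi\mapsto\tilde\Phi$ is Lipschitz and sends $\bar he$ to $e$, so $|\tilde\Phi-e|\lesssim|\psi|$. Also $e\cdot F=\bar f+*d(e\cdot\mathfrak a)+O(|\mathfrak a|^2)$. Hence
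$$f_0-\bar f=*d(e\cdot\mathfrak a)+z,\qquad\|z\|_{L^1(\Sigma)}\lesssim t. \tag{11}$$
By Lemma 1(i) and the divergence theorem, $\int_\Sigma f_0=4\pi n+O(T)$. The flux of $\bar f$ lies in $4\pi\mathbb Z$ by (4), so it equals $4\pi n$.

By (10), $|w|\le1/\pi$. In the notation of Section 4.1,
$$\operatorname{div}(w\,\tilde\Phi\cdot B)=\sigma\,\beta\cdot\nabla w+w\sigma'\,\beta\cdot p+\frac{w\sigma}{h}B^\perp\cdot P .$$
We have $|w\sigma/h|\le1$ and $w^2\sigma'^2\le1-\sigma^2$, and $\sigma'=0$ for $h\ge\frac12$. Completing squares in the three terms gives
$$\mathcal H\ge\tfrac12|\nabla\hat h|^2-\tfrac12|\nabla w|^2+\operatorname{div}(w\,\tilde\Phi\cdot B).$$
Integrate over $r>\rho$. Dirichlet's principle gives $\int|\nabla\hat h|^2\ge\int|\nabla u|^2$, since $\Pi$ contracts each harmonic. Moreover $\int|\nabla w|^2=-\int_\Sigma w\bar f$. Therefore
$$T\ge H-\int_\Sigma w\,(f_0-\bar f).$$
The last integral is $O(t)$, by (10), (11) and an integration by parts on $\Sigma$. ∎

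We now build a configuration $X_\rho$ that equals $X$ for $r<\rho$. In the shell $\rho<r<\rho+1$, take $A_r=0$ and interpolate in two stages. In each stage, $\tau$ falls linearly from $1$ to $0$ across half of the shell.

**First stage: $(\bar A+\tau\mathfrak a,\Phi)$.** The tangential curvature is $\tau F+(1-\tau)\bar fe+O(|\mathfrak a|^2)$, and its other components are $O(|\mathfrak a|)$. The tangential covariant derivative of $\Phi$ changes by $O(|\mathfrak a||\Phi|)$, and $D_r\Phi=0$. Hence $B\cdot D\Phi=O(|\mathfrak a||D\Phi|)$. If $\kappa>0$, then $|\Phi|\le1$, and $K_r$ differs from its original value by $O(|\mathfrak a||D\Phi|+|\mathfrak a|^2)$. The other components of $K$ vanish.

**Second stage: $(\bar A,\bar he+\tau\psi)$.** The curvature is $\bar fe$ and $|D_r\Phi|=2|\psi|$, so $B\cdot D\Phi=O(|\bar f||\psi|)$. If $\kappa>0$, then $|\psi|\le3$. The component $K_r$ is $\tau^2$ times its value at the end of the first stage, plus $O(|\nabla\bar h||\bar D\Phi|)$. The other components of $K$ are $O(|\psi|(|\bar D\Phi|+|\nabla\bar h|))$.

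Since $\mathfrak a$, $\bar f$ and $\nabla\bar h$ are $O(\sqrt t)$ in both $L^2$ and $L^\infty$, the shell has energy $O(t)$.

For $r>\rho+1$, use the Abelian field
$$De=0,\qquad\Phi=(1-u)\,e,\qquad B=\nabla w\,e,$$
pulled back by the dilation that takes radius $\rho+1$ to radius $\rho$. Its quadratic energy is at most $(1+1/\rho)H$. It has $K=0$, and by (10) its quartic energy is $O(tH)=O(t)$.

The gauge transformation of Lemma 3 is extended radially. The tangential traces then match at each interface. A jump in $A_r$ is removed by a transformation $\exp\xi$, where $\xi\in H^2$ vanishes on the interface and has the required normal derivative. Thus $X_\rho$ is a configuration. By Lemma 4 it has charge $n$, and
$$E(n)\le\mathcal E(X_\rho)\le E(n)-T+(1+1/\rho)H+Ct\le E(n)+C\varepsilon, \tag{12}$$
where $\varepsilon=t+T/\rho+\rho^{-2}$.

### 5.3 The scalar charge

Define $q=q_\rho$ by $|\Phi|=1-q/r+O(r^{-2})$ at infinity in $X_\rho$.

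**Lemma 5.** *We have $T(\rho)\lesssim\rho^{-3/4}$. Along any sequence of good radii $\rho\to\infty$ with $t\lesssim\rho^{-7/4}$,*
$$\mathcal E(X_\rho)=E(n)+O(\rho^{-7/4}),\qquad H\lesssim\rho^{-3/4},\qquad q_\rho\to Q(X),\qquad Q(X_\rho)\to Q(X).$$

*Proof.* Let $\rho$ be good and $|s|\le\frac12$. Rescale $X_\rho$ by $v=1+s$, which leaves $q$ unchanged. Outside the radius $r_0=(\rho+1)/v$, subtract $s(1-r_0/r)\,e$ from the Higgs field. This restores the vacuum value $1$ and keeps the charge.

The subtraction changes the quadratic energy by $-4\pi sq+2\pi r_0s^2$. By (10), it changes the quartic energy by $O(t+\rho s^2)$. Minimality and (12) give
$$0\le4\pi s\,\big(Q(X_\rho)-q\big)+C\rho s^2+C\varepsilon .$$
Taking $s=\pm(\varepsilon/\rho)^{1/2}$, we find
$$|Q(X_\rho)-q|\lesssim(\rho\varepsilon)^{1/2}. \tag{13}$$
In particular, $q$ is bounded at good radii.

A harmonic of degree $\ell\ge1$ contributes $\frac{\rho}{2\ell}\|\nabla\bar h_\ell\|_2^2+\frac{\rho}{2(\ell+1)}\|\bar f_\ell\|_2^2$ to $H$. Hence
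$$H\le\frac{2\pi(n^2+q^2)}\rho+\frac\rho2\|\nabla\bar h\|_2^2+\frac\rho4\|f\|_2^2\le\frac C\rho+(1+Ct)\rho t .$$
With (12), this gives
$$T\le C/\rho+\tfrac43\rho t$$
at large good radii. The same inequality holds at almost every other large radius, where $\rho t>1>T$. It says that $(\rho^{3/4}T)'\le C\rho^{-5/4}$, so $T\lesssim\rho^{-3/4}$.

The remaining claims follow from (12), (13) and Lemma 4, since $X$ and $X_\rho$ differ only in a region where both have energy tending to zero. ∎

## 6 Attraction for All Charges

**Proposition.** *Let $X_1,X_2$ be ground states of non-zero charges $n_1,n_2$, and put $Q_i=Q(X_i)$. Along a sequence of separations $R\to\infty$,*
$$E(n_1+n_2)\le E(n_1)+E(n_2)-\frac{4\pi}R\big(Q_1Q_2-n_1n_2+o(1)\big). \tag{14}$$
*In particular, $E(n_1+n_2)<E(n_1)+E(n_2)$.*

*Proof.* By Lemma 5, there are arbitrarily large radii $\rho$, good for both fields, with $t_1+t_2\lesssim\rho^{-7/4}$. Put $R=\rho^{3/2}$, so that $\rho^{-7/4}=o(1/R)$. Form $X_{1,\rho}$ and $X_{2,\rho}$, with coefficients $q_1$ and $q_2$.

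Rescale these by $v_1=1-q_2/R$ and $v_2=1-q_1/R$, and centre them a distance $R$ apart. The sum of their separate energies is
$$E(n_1)+E(n_2)-\frac{4\pi}{R}(Q_1q_2+Q_2q_1)+o(1/R). \tag{15}$$
The $i$th field is Abelian outside a ball $\mathcal B_i$ of radius comparable to $\rho$. There $\Phi=(v_i-U_i)e$ and $B=\nabla W_i\,e$, with $U_i$ and $W_i$ harmonic.

Let $V_i$ denote either $U_i$ or $W_i$, and let $k_i=q_i$ or $-n_i$ be its Coulomb coefficient. Let $r_i$ be the distance from the $i$th centre. We have $\|\nabla V_i\|_2\lesssim\rho^{-3/8}$. Expanding in harmonics gives, outside the doubled ball $2\mathcal B_i$,
$$|V_i-k_i/r_i|+r_i\,|\nabla(V_i-k_i/r_i)|\lesssim\rho^{9/8}r_i^{-2}. \tag{16}$$
Consequently, on $2\mathcal B_1$,
$$|V_2-k_2/R|\lesssim\rho^{9/8}R^{-2},\qquad|\nabla V_2|\lesssim R^{-2}, \tag{17}$$
and likewise with the indices exchanged.

Let $\chi_1$ equal $1$ near $\mathcal B_1$ and be supported in $2\mathcal B_1$, with $|\nabla\chi_1|\lesssim1/\rho$. On $2\mathcal B_1$, choose a vector potential $\alpha_2$ for $\nabla W_2$ with $|\alpha_2|\lesssim\rho R^{-2}$. Put
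$$\tilde U_2=U_2-\chi_1(U_2-q_2/R),\qquad\tilde\beta_2=\nabla W_2-\operatorname{curl}(\chi_1\alpha_2).$$
Define $\tilde U_1$ and $\tilde\beta_1$ in the same way. On $\Omega=\mathbb R^3\setminus(\mathcal B_1\cup\mathcal B_2)$, take the tensor product of the two modified $U(1)$ connections, with
$$\Phi=(1-\tilde U_1-\tilde U_2)\,e,\qquad B=(\tilde\beta_1+\tilde\beta_2)\,e .$$
Near $\mathcal B_1$ the second connection is trivial and $1-\tilde U_2=v_1$. So this field agrees there with the first rescaled field, and similarly near $\mathcal B_2$. Filling in the two balls gives a configuration of charge $n_1+n_2$.

On $\Omega$ we have $K=0$ and $|B|^2\lesssim\rho^{-7/4}$, so the quartic energy there is $O(\rho^{-7/4})$. By (17), the cut-offs change $\nabla U_i$ and $\nabla W_i$ by $O(\rho^{13/8}R^{-2})=O(\rho^{-11/8})$ in $L^2$. They therefore change the quadratic energy by $O(\rho^{-11/8}\rho^{-3/8})=O(\rho^{-7/4})$.

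It remains to find the cross terms $\int_\Omega\nabla V_1\cdot\nabla V_2$. The shells $2\mathcal B_i\setminus\mathcal B_i$ contribute $O(\rho^{-15/8})$. On the rest of $\Omega$, Green's formula with (16) and (17) gives
$$-\int_{\partial(2\mathcal B_1)}V_2\,\partial_{r_1}V_1-\int_{\partial(2\mathcal B_2)}V_2\,\partial_{r_2}V_1=\frac{4\pi k_1k_2}R+O(\rho^{5/4}R^{-2}).$$
The error is again $O(\rho^{-7/4})$.

The total energy thus exceeds (15) by at most $4\pi(q_1q_2+n_1n_2)/R+o(1/R)$. Since $q_i\to Q_i$, this proves (14). By (8), $Q_1Q_2>|n_1n_2|$, which gives the strict inequality. ∎

**Proof of Theorem 1.** Suppose that some $E(n)$ is not attained. Since $E(n)\ge4\pi|n|$, we can choose such an $n$ with $E(n)$ least. Lemma 2 gives non-zero integers $n_1,\dots,n_N$ with sum $n$ and $\sum E(n_j)\le E(n)$. Here $N\ge2$, for otherwise $E(n)$ would be attained. So each $E(n_j)$ is less than $E(n)$, and is attained.

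Put $s_j=n_1+\dots+n_j$. We claim that $E(s_j)\le\sum_{i\le j}E(n_i)$, strictly for $j\ge2$. The case $j=1$ is trivial. If the claim holds for some $j<N$, then $E(s_j)<E(n)$, so $E(s_j)$ is attained. The strict inequality for $j+1$ follows from the Proposition if $s_j\ne0$, and is immediate if $s_j=0$.

At $j=N$ we obtain $E(n)<E(n)$, a contradiction. Hence ground states exist in every charge, and the Proposition gives (2). ∎

## 7 Summary and Conclusions

The attraction observed numerically in the $\lambda_4$ model of [4] and in the model of [6] holds for all charges and all couplings. Every sector has a ground state, and every break-up costs energy. The mechanism is inequality (8): the quartic term makes the scalar charge exceed the magnetic charge, so the long-range interaction (14) is attractive.

For the family of Theorem 2, the energy per unit charge tends to $M$ from above. To first order in the couplings,
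$$\frac M{4\pi}=1+\frac12\lambda_2+\frac29\lambda_3+\dots,$$
and $M$ does not depend on $\lambda_4$. This is consistent with the slopes tabulated in [4] for charges 1 and 2. They are $0.367$ and $0.291$ for $\lambda_3$, to be compared with $2/9$, and $0.061$ and $0.020$ for $\lambda_4$, to be compared with $0$.

Three limitations should be noted.

- The ground states are minimisers in the Sobolev class of Section 2. Their smoothness is not proved, nor is it shown that they coincide with the axial solutions of [4, 6, 7].
- Outside the two models of Theorem 1, bound states are obtained for infinitely many charges rather than for all. For $\lambda_3>0$, neither (8) nor the bound $h\le1$ needed for the interpolation of Section 5.2 has been established.
- The models with $\lambda_1>0$, the repulsive phases, and the new model of [7] are not treated.
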